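\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=16cm,textheight=22.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\pa}{\partial}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\title[Uniform H\"older estimates for partial segregation: a direct proof]{On uniform H\"older estimates for elliptic systems modeling partial segregation: a direct proof}
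\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short direct proof of the uniform H\"older estimates of Soave and Terracini for minimizers of a Dirichlet energy with a strong ternary interaction. In every ball, a minimizer is harmonic up to an error controlled by its smallest component, and this error decays with the radius because the product of the suprema of the components does. The proof uses no blow-up analysis and no Liouville-type theorem. It gives every exponent below $2/3$ in every dimension, in the interior and up to the boundary.
\end{abstract}

\maketitle

\section{Introduction}

In a strongly competing system with pairwise interactions, the densities end up with disjoint supports. When the competition involves three densities at once, only their triple product is forced to vanish, and one speaks of \emph{partial segregation}. The variational model for this phenomenon was introduced by Soave and Terracini in \cite{ST1}. On a domain $\Omega\subset\R^N$, $N\ge2$, and for $\beta>0$, it is the system
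\begin{equation}\label{sys}
\Delta u_i=\beta u_i\prod_{j\ne i}u_j^2,\quad u_i\ge0\qquad\text{in $\Omega$, for $i=1,2,3$},
\end{equation}
whose energy is
\[
J_\beta(\mf u,\Omega):=\int_\Omega\big(|\nabla\mf u|^2+W_\beta(\mf u)\big)\,dx,\qquad W_\beta(\mf u):=\beta\,u_1^2u_2^2u_3^2.
\]
The study of the limit $\beta\to+\infty$ starts from a modulus of continuity that does not depend on $\beta$. This is the main theorem of \cite{ST1}, and our purpose is to give a simpler proof of it.

\subsection{Main results}
By a \emph{local minimizer} of $J_\beta$ in $\Omega$ we mean a weak solution $\mf u\in H^1_{\loc}(\Omega,\R^3)$ of \eqref{sys} such that
\[
J_\beta(\mf u,\omega)\le J_\beta(\mf u+\bs\varphi,\omega)\qquad\text{for every open $\omega\Subset\Omega$ and every $\bs\varphi\in H^1_0(\omega,\R^3)$}.
\]
Its components are nonnegative and subharmonic, hence locally bounded, hence smooth.

\begin{theorem}[Interior estimates]\label{thm: interior}
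Let $\alpha\in(0,2/3)$, and let $\Omega'\Subset\Omega''\Subset\Omega$ be open sets. There exists $C=C(N,\alpha,\Omega',\Omega'')$ such that, for every $\beta>0$ and every local minimizer $\mf u$ of $J_\beta$ in $\Omega$,
\begin{equation}\label{main est}
\|\mf u\|_{C^{0,\alpha}(\overline{\Omega'})}\le C\|\mf u\|_{L^\infty(\Omega'')}.
\end{equation}
If $\{\mf u_\beta\}$ is a family of local minimizers bounded in $L^\infty(\Omega)$, then along a subsequence $\beta\to+\infty$
\begin{gather*}
\mf u_\beta\to\tilde{\mf u}\quad\text{in $H^1_{\loc}(\Omega)$ and in $C^{0,\alpha}_{\loc}(\Omega)$ for all $\alpha\in(0,2/3)$},\\
\int_\omega W_\beta(\mf u_\beta)\,dx\to0\quad\text{for all $\omega\Subset\Omega$},
\end{gather*}
and the limit satisfies $\tilde u_1\tilde u_2\tilde u_3\equiv0$.
\end{theorem}

This contains \cite[Theorem 1.1]{ST1} and its scale-invariant form \cite[Remark 1.4]{ST1}. There the range is $\alpha<\bar\nu$, where $\bar\nu\in(0,2/3]$ depends on $N$ and is shown to equal $2/3$ for $N=2$. The same tools give the estimate up to the boundary \cite[Theorem 1.2]{ST1}.

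\begin{theorem}[Estimates up to the boundary]\label{thm: boundary}
Let $\Omega$ be a bounded $C^1$ domain, and let $\bs\psi:\overline\Omega\to[0,+\infty)^3$ be Lipschitz, with $\psi_1\psi_2\psi_3\equiv0$. Let $\mf u_\beta$ minimize $J_\beta(\cdot\,,\Omega)$ in $\bs\psi+H^1_0(\Omega,\R^3)$. Then, for every $\alpha\in(0,2/3)$ and $\beta>0$,
\[
\|\mf u_\beta\|_{C^{0,\alpha}(\overline\Omega)}\le C(N,\alpha,\Omega)\,\|\bs\psi\|_{C^{0,1}(\overline\Omega)}.
\]
Along a subsequence $\beta\to+\infty$, we have $\int_\Omega W_\beta(\mf u_\beta)\,dx\to0$ and $\mf u_\beta\to\tilde{\mf u}$ in $H^1(\Omega)$ and in $C^{0,\alpha}(\overline\Omega)$ for all $\alpha\in(0,2/3)$. The limit minimizes the Dirichlet integral among the maps $\mf v\in\bs\psi+H^1_0(\Omega,\R^3)$ with $v_1v_2v_3\equiv0$.
\end{theorem}

The proof follows a single quantity through the scales. Given a local minimizer and concentric balls $B_r\Subset\Omega$, set
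\begin{equation}\label{def delta}
\begin{gathered}
m_i(r):=\sup_{B_r}u_i,\qquad \mu(r):=\min_i m_i(r),\qquad P(r):=m_1(r)\,m_2(r)\,m_3(r),\\
\delta(r):=\min\big\{\mu(r),\ \sqrt\beta\,rP(r)\big\}.
\end{gathered}
\end{equation}
All these functions are non-decreasing. We make two observations.
\begin{itemize}
\item[($i$)] At scale $r$, the map $\mf u$ is harmonic up to an error of size $\delta(r)$. Indeed, we can make it harmonic either by paying the interaction energy or by first switching off its smallest component.
\item[($ii$)] We have $\delta(r)\lesssim r^\alpha$. As long as $\sqrt\beta\,rP(r)$ is much larger than $\mu(r)$, at most points some component is small compared with its supremum. Then $P$ decays almost like $r^2$, and so $\mu\le P^{1/3}$ decays almost like $r^{2/3}$. From the first scale at which this condition fails, the factor $r$ in $\sqrt\beta\,rP(r)$ provides the decay.
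\end{itemize}
Summing the errors over dyadic scales gives \eqref{main est}.

\subsection{Comparison with earlier work}
For pairwise interactions, uniform H\"older bounds were obtained by blow-up analysis in \cite{CTV,NTTV}, and Lipschitz bounds in \cite{SZ}. The proof in \cite{ST1} is of this type. It first establishes a multi-phase Alt--Caffarelli--Friedman formula and a perturbed version of it, and derives Liouville-type theorems from them. It then excludes the possible blow-up limits one at a time, according to how many components diverge and how the rescaled coupling behaves. The Liouville-type theorems for two components from \cite{NTTV} are needed as well. Giaretto \cite{Gia} extends this scheme to interactions of any order and to equations with forcing terms, organizing the cases by induction. These estimates are the starting point of \cite{ST2}, where the range is improved to the sharp one $\alpha<3/4$, and of \cite{GS}. We do not reprove that improvement.

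The argument below has no limiting problems, and a component that is large or nearly constant needs no separate treatment. Several of its ingredients come from elsewhere. That partial segregation forces a product over the three components to grow at a definite rate is an idea of \cite[Section 2]{ST1}, modeled on \cite{ACF}. The second competitor in Lemma \ref{lem: comparison} is a quantitative form of the one in \cite[Lemma 4.9]{ST1}. Lemma \ref{lem: growth} is a variant of the classical estimates of Carleman, Huber, and Friedland and Hayman \cite{Car,Hub,FH}. Iteration of harmonic replacements goes back to Morrey and Campanato, and scale-by-scale decay arguments give a small H\"older exponent for non-variational competing systems in \cite{CR,CKL}. What is new, to our knowledge, is the quantity $\delta$ and the way ($i$) and ($ii$) fit together.

\begin{remark}
Besides textbook facts, we quote only one result: the Friedland--Hayman eigenvalue bound \eqref{FH} for a single subset of the sphere. It serves only to reach the value $2/3$ when $N\ge3$. The statement of \cite[Theorem 1.1]{ST1}, with some $\bar\nu>0$ and with $\bar\nu=2/3$ in the plane, follows without it; see Remark \ref{rem: elementary}.
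\end{remark}

\subsection*{Structure of the paper}
Section \ref{sec: growth} concerns a single subharmonic function. Observations ($i$) and ($ii$) are proved in Section \ref{sec: decay}, and Theorem \ref{thm: interior} follows in Section \ref{sec: interior}. Section \ref{sec: boundary} is needed only for Theorem \ref{thm: boundary}.

\subsection*{Basic notation}
\begin{itemize}
\item $B_r(x)$ is an open ball and $S_r(x)$ is its boundary. The center is omitted when it is fixed, and is then taken to be the origin.
\item $\fint$ denotes an average, and $\sigma$ is the surface measure on $\Sp$ normalized to have mass $1$.
\item Until the end of Section \ref{sec: interior}, $C$ depends only on $N$ and $C_\alpha$ only on $N$ and $\alpha$, unless stated otherwise.
\end{itemize}

\section{A growth lemma for subharmonic functions}\label{sec: growth}

Let $f\ge0$ be a Lipschitz function on $\Sp$, and let $z:=\sigma(\{f=0\})$. By the Cauchy--Schwarz inequality, $(\int f\,d\sigma)^2\le(1-z)\int f^2\,d\sigma$. Hence the Poincar\'e inequality on the sphere gives
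\begin{equation}\label{Poincare}
\int_{\Sp}|\nabla f|^2\,d\sigma\ge(N-1)\,z\int_{\Sp}f^2\,d\sigma.
\end{equation}
We also use the sharper bound
\begin{equation}\label{FH}
\int_{\Sp}|\nabla f|^2\,d\sigma\ge a(a+N-2)\int_{\Sp}f^2\,d\sigma,\qquad a=2z.
\end{equation}
This is trivial if $z\in\{0,1\}$. For $S:=1-z\in(0,1)$, Friedland and Hayman \cite{FH} (see also the proof of \cite[Lemma 5.1]{ACF}) prove the inequality with
\[
a=2(1-S)\quad\text{if }S\ge\tfrac14,\qquad a=\tfrac12\log\tfrac1{4S}+\tfrac32\quad\text{if }S\le\tfrac14.
\]
The second value is at least $2(1-S)$, because $\log(1/t)\ge1-t$.

\begin{lemma}\label{lem: growth}
Let $w\le1$ be smooth and subharmonic in a neighborhood of $\overline{B_1}$, and let $0<\theta<1/4$. Then
\[
\sup_{B_\theta}w^+\le Ce^{-2Z},\qquad\text{where}\quad Z:=\int_{2\theta}^{1/2}z(s)\,\frac{ds}s,\quad z(s):=\sigma(\{\xi:\ w(s\xi)\le0\}).
\]
\end{lemma}

\begin{proof}
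We may assume $Z>1$. Let $v:=w^+$. Then $v^2\in C^{1,1}$ and $\Delta(v^2)\ge2|\nabla v|^2$ a.e. Define
\[
H(s):=\fint_{S_s}v^2,\qquad Q(s):=sH'(s)+(N-2)H(s).
\]
The function $H$ is non-decreasing, $Q$ is nonnegative and locally Lipschitz, and for a.e. $s$
\[
sQ'(s)=s^2\fint_{S_s}\Delta(v^2)\ge2s^2\fint_{S_s}|\nabla v|^2.
\]
We bound the tangential part of the gradient in two ways. By \eqref{Poincare}, we have $sQ'\ge2zH$. By \eqref{FH}, with $a=2z(s)$,
\[
sQ'\ge2\fint_{S_s}\big(s^2(\pa_\nu v)^2+a^2v^2\big)+2a(N-2)H\ge2a\big(sH'+(N-2)H\big)=4zQ.
\]
Choose $\rho\in(2\theta,1/2)$ with $\int_{2\theta}^\rho z\,ds/s=1$. We integrate the first inequality on $(2\theta,\rho)$ and the second on $(\rho,1/2)$, and obtain
\[
H(2\theta)\le Q(\rho)\le e^{-4(Z-1)}Q(1/2).
\]
Since $Q$ is non-decreasing and $0\le H\le1$, we have $Q(1/2)\le2\int_{1/2}^1Q\,ds\le N$. Finally, $v^2$ is subharmonic, so $\sup_{B_\theta}v^2\le2^N\fint_{B_{2\theta}}v^2\le2^NH(2\theta)$.
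\end{proof}

\section{Harmonic approximation and decay estimates}\label{sec: decay}

In this section $\mf u$ is a local minimizer of $J_\beta$ in $\Omega$, the exponent $\alpha\in(0,2/3)$ is fixed, and we use the notation \eqref{def delta}.

\subsection{Harmonic approximation}
The next lemma is the only step in the proof of Theorem \ref{thm: interior} that uses minimality.

\begin{lemma}\label{lem: comparison}
Let $B_{2r}\Subset\Omega$, and let $\mf h$ be the harmonic function in $B_r$ equal to $\mf u$ on $S_r$. Then
\[
\int_{B_r}\big(|\nabla(\mf u-\mf h)|^2+W_\beta(\mf u)\big)\,dx\le Cr^{N-2}\delta(2r)^2.
\]
\end{lemma}

\begin{proof}
Since $\mf h$ is harmonic, the left hand side equals
\[
E:=J_\beta(\mf u,B_r)-\int_{B_r}|\nabla\mf h|^2\,dx.
\]
We first compare $\mf u$ with $\mf h$. As $0\le h_i\le m_i(r)$, we get
\[
E\le\int_{B_r}W_\beta(\mf h)\,dx\le\beta|B_r|P(r)^2\le Cr^{N-2}\big(\sqrt\beta\,2rP(2r)\big)^2.
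\]
For the second competitor, label the components so that $m_3(2r)=\mu(2r)$, extend $\mf h$ by $\mf u$ outside $B_r$, and set
\[
\mf v:=\big(h_1,\ h_2,\ \min\{u_3,\zeta\}\big),\qquad\zeta(x):=\mu(2r)\Big(\frac{|x|}r-1\Big)^+.
\]
Then $\mf v=\mf u$ on $S_{2r}$. In $B_r$ we have $v_3=0$, so that $J_\beta(\mf v,B_r)\le\int_{B_r}|\nabla\mf h|^2\,dx$. In $B_{2r}\setminus B_r$ we have $W_\beta(\mf v)\le W_\beta(\mf u)$ and $|\nabla\mf v|^2\le|\nabla\mf u|^2+\mu(2r)^2/r^2$. Thus $J_\beta(\mf u,B_{2r})\le J_\beta(\mf v,B_{2r})$ gives $E\le Cr^{N-2}\mu(2r)^2$.
\end{proof}

\subsection{Decay of the error}
We first show that the product $P$ decays at every scale where the interaction is strong.

\begin{lemma}\label{lem: product}
There exist $\theta\in(0,1/4)$ and $\Lambda\ge1$, depending only on $N$ and $\alpha$, such that $\theta^\alpha\le1/2$ and, whenever $B_r\Subset\Omega$,
\[
\sqrt\beta\,rP(r)>\Lambda\mu(r)\quad\Longrightarrow\quad P(\theta r)\le\theta^{3\alpha}P(r).
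\]
\end{lemma}

\begin{proof}
Let $\theta\in(0,1/4)$, to be chosen at the end, and let $\Lambda:=\theta^{-6-N/2}$. The hypothesis implies $P(r)>0$, so we can define $v_i(x):=u_i(rx)/m_i(r)$. These functions are subharmonic, and $0\le v_i\le1$ in $B_1$. By Lemma \ref{lem: comparison} in $B_{r/2}$,
\[
\int_{B_{1/2}}(v_1v_2v_3)^2\,dx\le\frac{C\mu(r)^2}{\beta r^2P(r)^2}\le C\Lambda^{-2}.
\]
Therefore the set $G:=\{x\in B_{1/2}:\ v_i(x)>\theta^2\text{ for all }i\}$ has measure $|G|\le C\theta^{-12}\Lambda^{-2}=C\theta^N$.

We apply Lemma \ref{lem: growth} to $w_i:=v_i-\theta^2$, and call $z_i$, $Z_i$ the corresponding quantities. At every point of $B_{1/2}\setminus G$ some $w_i$ is nonpositive, so $\sum_iz_i(s)\ge1-\sigma(\{\xi:\ s\xi\in G\})$ for $s<1/2$. Integrating in $ds/s$,
\[
Z_1+Z_2+Z_3\ge\log\frac1{4\theta}-C\int_{G\setminus B_{2\theta}}\frac{dx}{|x|^N}\ge\log\frac1\theta-C.
\]
Hence the numbers $b_i:=\sup_{B_\theta}w_i^+\in[0,1]$ satisfy $b_1b_2b_3\le C\theta^2$, and
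\[
\frac{P(\theta r)}{P(r)}\le\prod_{i=1}^3(b_i+\theta^2)\le b_1b_2b_3+7\theta^2\le C\theta^2.
\]
Here $C$ does not depend on $\theta$. Since $3\alpha<2$, we can fix $\theta$ so small that $C\theta^2\le\theta^{3\alpha}$ and $\theta^\alpha\le1/2$.
\end{proof}

For a ball $B\Subset\Omega$, let
\[
A(B):=\min_i\sup_Bu_i+\max_i\osc_Bu_i.
\]
This quantity is non-decreasing with respect to inclusion, and $A(B)\le2\|\mf u\|_{L^\infty(B)}$.

\begin{proposition}\label{prop: decay}
If $B_R\Subset\Omega$, then $\delta(r)\le C_\alpha A(B_R)\,(r/R)^\alpha$ for every $r\in(0,R]$.
\end{proposition}

\begin{proof}
Write $A:=A(B_R)$ and $r_j:=\theta^jR$. Let $\ell$ be the first index $j\ge0$ such that $\sqrt\beta\,r_jP(r_j)\le\Lambda\mu(r_j)$, with $\ell=\infty$ if there is none. We claim that
\begin{equation}\label{mu decay}
\mu(r_j)\le2A\theta^{\alpha j}\qquad\text{for }0\le j\le\ell.
\end{equation}
This is clear for $j=0$. For $1\le j\le\ell$, Lemma \ref{lem: product} gives $P(r_j)\le\theta^{3\alpha j}P(R)$, so that $m_i(r_j)\le\theta^{\alpha j}m_i(R)$ for at least one $i$. As $\theta^{\alpha j}\le1/2$, this component satisfies $m_i(R)\le2\big(m_i(R)-m_i(r_j)\big)\le2A$, and \eqref{mu decay} follows.

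For $j>\ell$, the monotonicity of $P$, the definition of $\ell$, and \eqref{mu decay} give
\[
\sqrt\beta\,r_jP(r_j)\le\theta^{j-\ell}\sqrt\beta\,r_\ell P(r_\ell)\le\theta^{j-\ell}\Lambda\mu(r_\ell)\le2\Lambda A\theta^{\alpha j}.
\]
Thus $\delta(r_j)\le2\Lambda A\theta^{\alpha j}$ for every $j\ge0$. Since $\delta$ is non-decreasing, this proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm: interior}}\label{sec: interior}

\subsection{The H\"older estimate}
We prove that, for every ball $B_R\Subset\Omega$,
\begin{equation}\label{local est}
[\mf u]_{C^{0,\alpha}(B_{R/8})}\le C_\alpha A(B_R)\,R^{-\alpha}.
\end{equation}
Estimate \eqref{main est} follows by using balls of radius $R=\frac12\dist(\Omega',\pa\Omega'')$ centered at the points of $\overline{\Omega'}$.

Write $A:=A(B_R)$ and $\phi(r):=\big(\fint_{B_r}|\nabla\mf u|^2\big)^{1/2}$. The Caccioppoli inequality for the nonnegative subharmonic functions $u_i-\inf_{B_R}u_i$ gives $\phi(R/2)\le CA/R$. Let $r\le R/2$, and let $\mf h$ be as in Lemma \ref{lem: comparison}. Since $|\nabla\mf h|^2$ is subharmonic and $\mf h$ minimizes the Dirichlet integral,
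\[
\fint_{B_{r/2}}|\nabla\mf h|^2\le\fint_{B_r}|\nabla\mf h|^2\le\phi(r)^2.
\]
Hence, by the triangle inequality, Lemma \ref{lem: comparison} and Proposition \ref{prop: decay},
\[
\phi(r/2)\le\phi(r)+C\,\frac{\delta(2r)}r\le\phi(r)+C_\alpha AR^{-\alpha}r^{\alpha-1}.
\]
We sum this inequality over the radii $2^{-j}R$. As $\alpha<1$, the sum is controlled by its last term, and we get
\[
\phi(r)\le C_\alpha AR^{-\alpha}r^{\alpha-1}\qquad\text{for }0<r\le R/2,
\]
first for dyadic radii and then for all of them. Applying this bound with $B_{R/2}(y)\subset B_R$ in place of $B_R$, we find
\[
\int_{B_r(y)}|\nabla\mf u|\,dx\le C_\alpha AR^{-\alpha}r^{N-1+\alpha}\qquad\text{for every ball }B_r(y)\subset B_{R/4}.
\]
By Morrey's lemma \cite[Theorem 7.19]{GT}, the oscillation of $\mf u$ on each such ball is at most $C_\alpha AR^{-\alpha}r^\alpha$. This gives \eqref{local est}.

\subsection{Conclusion of the proof}
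The rest is standard. Let $\{\mf u_\beta\}$ be bounded in $L^\infty(\Omega)$; constants may now depend on this bound and on the subdomains. By \eqref{main est}, the Arzel\`a--Ascoli theorem and interpolation, a subsequence converges to some $\tilde{\mf u}$ in $C^{0,\alpha}_{\loc}(\Omega)$ for every $\alpha<2/3$. For every nonnegative $\eta\in C_c^\infty(\Omega)$ we have $\int\eta\,\Delta u_{i,\beta}=\int u_{i,\beta}\,\Delta\eta\le C$. Thus the nonnegative functions $\Delta u_{i,\beta}$ are bounded in $L^1_{\loc}(\Omega)$. Since $W_\beta(\mf u_\beta)=u_{i,\beta}\Delta u_{i,\beta}$ for each $i$, for $\omega\Subset\Omega$ we have
\[
\int_\omega W_\beta(\mf u_\beta)\,dx\le\int_\omega\Big(\min_iu_{i,\beta}\Big)\sum_j\Delta u_{j,\beta}\,dx\le C\sup_\omega\min_iu_{i,\beta}.
\]
The right hand side is bounded and $\beta\to+\infty$, so $\tilde u_1\tilde u_2\tilde u_3\equiv0$. By uniform convergence, the right hand side then tends to $0$. Finally, for two terms $\beta,\beta'$ of the subsequence, the difference $w:=u_{i,\beta}-u_{i,\beta'}$ satisfies
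\[
\int_\Omega\eta|\nabla w|^2\,dx=\int_\Omega\Big(\frac12w^2\Delta\eta-\eta\,w\Delta w\Big)dx\le C\sup_{\operatorname{supp}\eta}|w|.
\]
So the subsequence is Cauchy in $H^1_{\loc}(\Omega)$. \qed

\begin{remark}\label{rem: elementary}
For $N=2$, inequality \eqref{FH} is elementary. If $0<z<1$, each arc of $\{f>0\}$ has length at most $2\pi(1-z)$, so Wirtinger's inequality gives \eqref{FH} with $a=1/(2(1-z))\ge2z$. For $N\ge3$, \eqref{Poincare} already gives the inequality with $a=z$. Using this value, we obtain $e^{-Z}$ in Lemma \ref{lem: growth} and $P(\theta r)\le C\theta P(r)$ in Lemma \ref{lem: product}, and the proof goes through for every $\alpha<1/3$.
\end{remark}

\section{Proof of Theorem \ref{thm: boundary}}\label{sec: boundary}

Constants in this section may depend on $\Omega$ and on the exponents, but not on $\beta$. Let $d(x):=\dist(x,\pa\Omega)$, and let $\cM w(x)$ be the average of $w$ over the sphere $S_{d(x)/8}(x)$. We use the following barrier argument.

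\begin{lemma}\label{lem: barrier}
Let $\gamma\in(0,1)$ and $L>0$. Suppose that $w\in C(\overline\Omega)$ vanishes on $\pa\Omega$, and that $w\le L$ and $w\le\cM w+Ld^\gamma$ in $\Omega$. Then $w\le CLd^\gamma$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $e$ be the inner normal at a point of $\pa\Omega$ nearest to $x$. Since $\pa\Omega$ is compact and $C^1$,
\[
d\big(x+d(x)y\big)\le d(x)\big(1+e\cdot y+o(1)\big)\qquad\text{as }d(x)\to0,
\]
uniformly in $x$ and in $|y|\le1/8$. By strict concavity, $\fint_{S_{1/8}}(1+e\cdot y)^\gamma<1$. Hence there are $c,d_0>0$ such that $\cM(d^\gamma)\le(1-c)d^\gamma$ where $d<d_0$. Take $C>\max\{1/c,\,d_0^{-\gamma}\}$. If $f:=w-CLd^\gamma$ had a positive maximum at $x$, then $0<d(x)<d_0$ and
\[
f(x)\le\cM f(x)+(1-cC)L\,d(x)^\gamma<\cM f(x),
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: boundary}]
Dividing $\mf u:=\mf u_\beta$ and $\bs\psi$ by a constant only changes the value of $\beta$. So, to prove the estimate, we may assume that $\|\bs\psi\|_{C^{0,1}(\overline\Omega)}\le1$. Replacing $u_i$ by $\min\{u_i^+,1\}$ lowers the energy unless it leaves $u_i$ unchanged, so $0\le u_i\le1$. Thus $\mf u$ is a local minimizer with bounded Laplacian. In particular it is continuous on $\overline\Omega$ and equals $\bs\psi$ on $\pa\Omega$ \cite[Theorem 8.29]{GT}. Fix $\gamma\in(\alpha,1)$.

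\smallskip
\emph{Step 1) Upper bound.} We have $u_i\le\cM u_i$ and $|\psi_i-\cM\psi_i|\le d$. Lemma \ref{lem: barrier}, applied to $u_i-\psi_i$, gives $u_i\le\psi_i+Cd^\gamma$.

\smallskip
\emph{Step 2) Lower bound.} Fix $x\in\Omega$, write $d=d(x)$, and center the balls in \eqref{def delta} at $x$. One component of $\bs\psi$ vanishes at $x$, so Step 1 gives $\mu(d/2)\le Cd^\gamma$. We combine this with Proposition \ref{prop: decay} and bound the minimum by a weighted geometric mean:
\[
\delta(r)\le C\min\big\{d^\gamma,(r/d)^\alpha\big\}\le Cd^\alpha(r/d)^{\alpha(1-\alpha/\gamma)}\qquad\text{for }r\le d/2.
\]
For $r\le d/8$, let $\mf h$ be the harmonic replacement of $\mf u$ in $B_{2r}$. Let $\eta\in C_c^\infty(B_{2r})$ be a nonnegative cut-off with $\eta=1$ in $B_r$ and $|\nabla\eta|\le C/r$. By Lemma \ref{lem: comparison},
\[
\int_{B_r}\Delta u_i\le\int_{B_{2r}}\eta\,\Delta u_i=-\int_{B_{2r}}\nabla\eta\cdot\nabla(u_i-h_i)\le Cr^{N-2}\delta(4r).
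\]
Consequently
\[
\cM u_i(x)-u_i(x)=\int_0^{d/8}\Big(\frac1{|S_r|}\int_{B_r}\Delta u_i\Big)dr\le C\int_0^{d/2}\delta(r)\,\frac{dr}r\le Cd^\alpha.
\]
Lemma \ref{lem: barrier} now applies to $\psi_i-u_i$ with exponent $\alpha$. Together with Step 1, it yields
\begin{equation}\label{bdry}
|\mf u-\bs\psi|\le Cd^\alpha\qquad\text{in }\Omega.
\end{equation}

\smallskip
\emph{Step 3) The global estimate.} Let $x,y\in\Omega$. By \eqref{bdry}, and since $\bs\psi$ is Lipschitz with a component vanishing at $x$, we have $A(B_{d(x)/2}(x))\le Cd(x)^\alpha$. If $|x-y|<d(x)/16$, then \eqref{local est} gives $|\mf u(x)-\mf u(y)|\le C|x-y|^\alpha$. Otherwise $d(x),d(y)\le17|x-y|$, and the same bound follows from \eqref{bdry}.

\smallskip
\emph{Step 4) Convergence.} Here we argue as in \cite{ST1}. Let $c_\infty$ be the infimum of the constrained problem; it is finite because $\bs\psi$ is admissible. By minimality, $J_\beta(\mf u_\beta,\Omega)\le c_\infty$. Along a subsequence, $\mf u_\beta\to\tilde{\mf u}$ weakly in $H^1(\Omega)$ and in $C^{0,\alpha}(\overline\Omega)$ for every $\alpha<2/3$. The energy bound gives $\tilde u_1\tilde u_2\tilde u_3\equiv0$, so that
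\[
c_\infty\le\int_\Omega|\nabla\tilde{\mf u}|^2\,dx\le\liminf_{\beta\to+\infty}\int_\Omega|\nabla\mf u_\beta|^2\,dx\le\limsup_{\beta\to+\infty}J_\beta(\mf u_\beta,\Omega)\le c_\infty.
\]
Equality holds throughout. Hence $\tilde{\mf u}$ is a minimizer, the convergence is strong in $H^1(\Omega)$, and the interaction energy tends to $0$.
\end{proof}

\end{document}
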